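\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{How small can a convex trap for the baker's map be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be the infimum of the areas of convex holes for the baker's map whose survivor set has Hausdorff dimension zero. Clark, Hare and Sidorov showed that $0.11802\le\delta\le0.12911$ and asked for its value. We improve both bounds and determine $\delta$ to five decimal places: $\delta=0.11886\ldots$ The upper bound comes from an explicit asymmetric polygon with seventeen vertices. In particular, the Thue--Morse hexagon is not optimal.
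\end{abstract}

\maketitle

\section{The baker's map with a convex hole: recap}

The study of maps with holes goes back to Pianigiani and Yorke \cite{PY}. One of its basic questions is how large a hole has to be in order to catch all but a zero-dimensional set of orbits. For the doubling map and an interval this was answered by Glendinning and Sidorov \cite{GS}. The critical length is $\frac14\prod_{n\ge1}(1-2^{-2^n})\approx0.175092$, and it is attained by a symmetric interval determined by the Thue--Morse word.

Clark, Hare and Sidorov \cite{CHS} took up the same question for the baker's map
\[
B(x,y)=\begin{cases}(2x,\frac y2),&x<\frac12,\\ (2x-1,\frac{y+1}2),&x\ge\frac12,\end{cases}
\]
on the unit square. For an open set $H$ put
\[
\J(H)=\{(x,y):B^n(x,y)\notin H\text{ for all }n\in\mathbb Z\},
\]
and call $H$ a \emph{dimension trap} if $\dimh\J(H)=0$. Connected dimension traps can have arbitrarily small Lebesgue measure $\Leb$; see \cite{CHS}, and \cite{HS} for other systems. Convex ones cannot. Put
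\[
\delta=\inf\{\Leb(H):H\text{ is a convex dimension trap}\}.
\]
By \cite[Theorem~6.2]{CHS} we have $\delta\ge0.11802$. The smallest convex trap found there is a hexagon $P_\infty$ of area $0.129106\ldots$, built from the Thue--Morse word. Finding $\delta$ is Question~3 in \cite[Section~7]{CHS}, and we know of no later improvement of either bound.

The aim of this paper is to prove the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $H$ is convex and $\Leb(H)\le0.11886$, then $\dimh\J(H)>0$.
\item There is a convex open set $H$ with $\Leb(H)<0.118868$ for which $\J(H)$ is countable.
\end{enumerate}
Consequently, $0.11886\le\delta<0.118868$.
\end{thm}

This shortens the known interval for $\delta$ by a factor of more than a thousand. We do not obtain an exact formula for $\delta$.

Part (2) is proved in Section~\ref{sec:upper}, and part (1) in Sections~\ref{sec:hex} and \ref{sec:lower}. Like the lower bound of \cite{CHS}, ours starts from the following reduction, which was obtained there by computer.

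\begin{prop}[{\cite[Remark~6.1 and Table~6.1, second row]{CHS}}]\label{prop:CHS}
The closure of a convex dimension trap of area at most $0.1292$ contains either $(\frac12,0)$ and $(\frac12,1)$, or $(0,\frac12)$ and $(1,\frac12)$.
\end{prop}

This is the only computer-assisted ingredient. All the other calculations can be checked by hand.

\section{Run lengths: preliminaries}\label{sec:prelim}

We code a point $(.x_1x_2\ldots,\,.y_1y_2\ldots)$, written in base $2$, by the sequence $\ldots y_2y_1\cdot x_1x_2\ldots$, so that $B$ becomes the shift. A subshift of positive entropy codes a set of positive dimension \cite[Lemma~2.4]{CHS}.

Let $K$ be a compact convex subset of the square which contains $(\frac12,0)$ and $(\frac12,1)$. We describe its two halves by
\[
F=\{(v,u):u\ge0,\ (\tfrac12+\tfrac u4,1-v)\in K\},\qquad
G=\{(v,u):u\ge0,\ (\tfrac12-\tfrac u4,v)\in K\}.
\]
These are convex sets containing the \emph{base} $[0,1]\times\{0\}$. Writing $|\cdot|$ for area, put
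\[
\tau=|F|+|G|=4\Leb(K).
\]
We always have $\tau<\frac12$ below, so both sets have height less than $1$. A convex set which contains the base and points $(v_i,u_i)$ with $v_1<\dots<v_k$ has area at least
\begin{equation}\label{eq:area}
\frac12\sum_{i=1}^ku_i(v_{i+1}-v_{i-1}),\qquad v_0=0,\quad v_{k+1}=1.
\end{equation}
All convex hulls below are understood to include the base.

\subsection{Cuts}
Take a 0-1 sequence with no constant tail, and let $(a_i)_{i\in\mathbb Z}$ be the lengths of its runs. We call them \emph{digits}. A digit has \emph{colour} $F$ if it records a run of $0$s, and colour $G$ otherwise; thus the colours alternate. As in the definition of Minkowski's question mark function, put
\[
[a_1,a_2,a_3,\dots]=.0^{a_1-1}1^{a_2}0^{a_3}\ldots\in(2^{-a_1},2^{1-a_1}).
\]
We allow a tail to be replaced by its value $t$, so that $[a,t]=2^{-a}(2-t)$. The \emph{cut} before $a_{i+1}$ is the point
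\[
(v,u)=([a_i,a_{i-1},\dots],\,[a_{i+1},a_{i+2},\dots]),
\]
and it has the colour of $a_{i+1}$. We call $v$ its \emph{past} and $u$ its \emph{future}.

The points of the orbit with $x_1x_2=10$ are the points $(\frac12+\frac u4,1-v)$, where $(v,u)$ runs over the cuts of colour $F$. Those with $x_1x_2=01$ correspond in the same way to the cuts of colour $G$. All the others have $|x-\frac12|\ge\frac14$. Therefore \emph{an orbit meets $K$ if and only if one of its cuts lies in the set of its own colour}.

\subsection{Renormalization}\label{ssec:ren}
Suppose that $F$ and $G$ both contain $(\frac13,\frac13)$ and $(\frac23,\frac13)$. Let $\tF$ and $\tG$ be their parts in $\{\frac13\le v\le\frac23,\ u\ge\frac13\}$, written in the coordinates $(V,U)$ given by
\[
v=\tfrac23-\tfrac V3,\qquad u=\tfrac13+\tfrac U{12}.
\]
They are again convex sets containing the base, and areas are multiplied by $36$.

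Consider a digit sequence which is a concatenation of words $(11)^{b_i-1}2$ with $b_i\ge1$. (In binary terms it is an image under the Thue--Morse substitution, which is used in a similar way in \cite{GS,CHS}.) Define
\[
\langle b_1,b_2,\dots\rangle=4^{-b_1}(4-\langle b_2,\dots\rangle)\in(3\cdot4^{-b_1},4\cdot4^{-b_1}).
\]
Since $[2,t]=\frac12-\frac t4$ and $[1,1,t]=\frac12+\frac t4$, the cut before the $2$ which ends the $i$th word is
\[
(V,U)=(\langle b_i,b_{i-1},\dots\rangle,\,\langle b_{i+1},b_{i+2},\dots\rangle).
\]
These cuts alternate in colour. We regard them as the cuts of the \emph{renormalized} sequence $(b_i)$.

\section{An asymmetric dimension trap}\label{sec:upper}

In this section $F$ and $G$ are the following polygons. Both have the vertices $(0,0)$, $(1,0)$ and
\[
(\tfrac{89}{252},\tfrac{89}{252}),\quad(\tfrac{17}{42},\tfrac{89}{252}),\quad(\tfrac7{17},\tfrac6{17}),\quad(\tfrac{29}{48},\tfrac{1381}{4080}),\quad(\tfrac{125}{192},\tfrac{257}{768}),\quad(\tfrac23,\tfrac13).
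\]
In addition, $F$ has the vertex $(\frac{349}{448},\frac27)$, and $G$ has the vertices $(\frac{13}{56},\frac27)$ and $(\frac67,\frac9{56})$. The slopes decrease along both upper boundaries, so $F$ and $G$ define a convex $17$-gon $K$. The set $\tF=\tG$ is the region under the piecewise linear function $\Phi$ with vertices
\[
(0,0),\quad(\tfrac3{64},\tfrac1{64}),\quad(\tfrac3{16},\tfrac{21}{340}),\quad(\tfrac{13}{17},\tfrac4{17}),\quad(\tfrac{11}{14},\tfrac5{21}),\quad(\tfrac{79}{84},\tfrac5{21}),\quad(1,0).
\]
Its area is $0.1404465\ldots$, and
\begin{equation}\label{eq:K}
\Leb(K)=\frac14\left(\frac49+\frac{61}{2688}+\frac5{9408}+\frac{|\tF|}{18}\right)=0.1188679\ldots
\end{equation}

\begin{prop}\label{prop:few}
The number of periodic orbits of period at most $n$ which avoid $K$ is bounded by a polynomial in $n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $H$ be the intersection of $(0,1)^2$ with the open $\varepsilon$-neighbourhood of $K$. By \eqref{eq:K}, $\Leb(H)<0.118868$ for small $\varepsilon$. Choose $m$ so that dyadic squares of side $2^{-m}$ have diameter less than $\varepsilon$, and forbid the words of length $2m$ whose closed squares meet $K$.

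The periodic points of the resulting subshift of finite type avoid $K$. By Proposition~\ref{prop:few}, each strongly connected component of its graph contains at most one cycle. Hence every one-sided infinite path in this graph is eventually periodic.

Let $(x,y)\in\J(H)$. If $x$ were irrational, then $B^n(x,y)$ would lie in $(0,1)^2\setminus H$ for all large $n$. A tail of the expansion of $x$ would then be such a path, a contradiction. The same argument with $B^{-1}$ applies to $y$. Thus $\J(H)\subset\mathbb Q^2$.
\end{proof}

To prove Proposition~\ref{prop:few}, fix a periodic digit sequence other than $1^\infty$ whose orbit avoids $K$. We show that it belongs to one of finitely many families, each with at most two integer parameters, and these are bounded by the period.

Suppose first that some cut lies in $R=[\frac13,\frac23]\times[0,\frac23]$. Then $u>\frac13$, so the next digits are $2$ or $11$, and the cut after them lies in $R$ again. By periodicity the whole sequence can be renormalized. We treat this case first, and then the case of no cut in $R$.

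\subsection{Sequences which can be renormalized}
Here every cut of $(b_i)$ satisfies $U>\Phi(V)$. We may assume that $(b_i)$ is not constant. Let $N\ge2$ be its largest digit, and put $t=\langle N^\infty\rangle$. We have
\begin{equation}\label{eq:order}
\langle N^m,1,\dots\rangle-t=(-4^N)^{-m}\theta,\qquad \tfrac34-t<\theta<1-t.
\end{equation}
So these numbers increase with $m$ in the order $1\prec3\prec5\prec\dots\prec6\prec4\prec2$.

\medskip\noindent\textbf{Case 1: $N\ge3$.}
A cut before $N$ has $U\le\langle N,(N,1)^\infty\rangle$. This number is less than $4^{1-N}$, and equals $\frac{21}{340}$ if $N=3$. If the previous digit were in $\{2,\dots,N-1\}$, then $3\cdot4^{1-N}<V<\frac14$ and $\Phi(V)\ge U$, which is impossible. If the previous digit is $1$, write $V=1-\frac w4$. As $\Phi(V)\ge\min(w,\frac15)$, we get $U>w$, so the digit before that $1$ is $N$.

Thus the sequence consists of runs $N^m$ separated by single $1$s. By $U>w$ and \eqref{eq:order}, the lengths $m$ never decrease in the order $\prec$. The sequence is therefore $(N^m1)^\infty$.

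\medskip\noindent\textbf{Case 2: $N=2$.}
Now $t=\frac4{17}$. Consider consecutive maximal runs $2^m1^k2^{m'}$. Let $w$ be the past before $1^k$, and $(V,U)$ the cut after it. Both $w$ and $U$ are at most $\langle2,(2,1)^\infty\rangle=\frac5{21}$. If $k\ge3$, then $\frac{51}{64}<V<\frac{13}{16}$ and $\Phi(V)=\frac5{21}$. Hence $k\le2$.

If $k=1$, then $U>\Phi(V)=w$. If $k=2$, then $V=\frac{13}{17}+\frac{w-t}{16}$. For odd $m$ we have $w<t$, and again $U>\Phi(V)>w$. For even $m$ we get $U-t>\frac{w-t}{120}>0$. Two values of $\theta$ in \eqref{eq:order} have ratio less than $2$, so $m'$ is even and $m'\le m$. In all cases $m\preceq m'$, so all runs of $2$s have the same length $m$.

Note that $\langle1,2,\dots\rangle>\langle1,1,\dots\rangle$, and that a common prefix preserves or reverses an inequality according to the parity of its length. If $m$ is odd, then $U>w$ at every run of $1$s. The lengths of these runs then satisfy $k_{i+1}\ge k_{i-1}$, so they have period at most $2$. If $m$ is even, suppose a single $1$ has exactly $i$ runs $11$ between it and the previous single $1$, and $j$ between it and the next. Then $U>w$ gives $j\le i$. So the sequence is $(2^m11)^\infty$ or $(2^m1(2^m11)^i)^\infty$.

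\subsection{Sequences with no cut in $R$}
We return to the digits $a_i$. A cut between two digits larger than $1$ now has $v<\frac13$, and hence $u>v$. So such adjacent digits do not increase. If $m,n,n,m'$ are consecutive with $m,n\ge2$, then $u>v$ at the middle cut gives $m'\ge m\ge n$, so $m'=n$. Continuing, we find that the sequence is $n^\infty$, for which $u=v$. This is impossible.

Every maximal run of $1$s has odd length, since otherwise the cut after it lies in $R$. We call its first, third, \dots\ digits \emph{gaps}, and the words between gaps \emph{blocks}. A block is either the single digit $1$, or a word in digits $\ge2$ which is strictly decreasing except that its first digit may be doubled. A subscript on a block gives the colour of its first digit. An \emph{$F$-gap} is a gap whose neighbours have colour $F$, and similarly for $G$. The type of the gaps changes exactly at the blocks of even length.

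At a gap, let $w$ be the past before it and $u$ the future after it. Both are less than $\frac23$. The cut after the gap is $(1-\frac w2,u)$, so
\begin{align}
u&>\min\left(\tfrac9{16}w,\ \tfrac13-\tfrac{29}{64}(\tfrac23-w)\right)&&\text{at every gap},\label{eq:G}\\
u&>\min\left(\tfrac{64}{99}w,\ \tfrac27+\tfrac{32}{151}(w-\tfrac{99}{224})\right)&&\text{at every $F$-gap}.\label{eq:F}
\end{align}
A cut $(v,u)$ of colour $G$ inside a block satisfies
\begin{equation}\label{eq:in}
u>\min\left(\tfrac{16}{13}v,\ \tfrac27+\tfrac{34}{61}(v-\tfrac{13}{56})\right).
\end{equation}

Put $\phi_n(t)=[n,1,t]=2^{-n}(1+\frac t2)$. This map is increasing and has the fixed point $p_n=2/(2^{n+1}-1)$; in particular $p_2=\frac27$. For a given block, let $(w,u)$ refer to the gap before it and $(w',u')$ to the gap after it. The block $n$ has $w'=\phi_n(w)$ and $u=\phi_n(u')$. The block $nn$ has the inner cut $(\phi_n(w),\phi_n(u'))$, so $u'>w$. For the block $22_F$, \eqref{eq:in} gives
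\begin{equation}\label{eq:22}
u'>\tfrac27+\tfrac{34}{61}(w+\tfrac17).
\end{equation}
Let $N$ be the largest digit.

\medskip\noindent\textbf{Case 1: $N\ge4$.}
Put $n=N-1$, so that $p_n\le\frac{16}{15}2^{-n}$. A gap before $N$ has $u<p_n$. Take any gap with $u<p_n$. By \eqref{eq:G} it has $w<1.9\cdot2^{-n}$, so the previous block is one of $n$, $N$, $NN$, $Nn$, $nn$, $NNn$.

The block $Nn$ would give $w\ge\frac{23}{12}2^{-n}$, which is too large. The blocks $nn$ and $NNn$ give $w\ge\frac{11}6 2^{-n}$, so by \eqref{eq:F} their last digit has colour $G$. The cut before that digit has past between $\frac{23}{24}2^{-n}$ and $\frac16$, and future less than $p_n$, contrary to \eqref{eq:in}. So the previous block is $n$, $N$ or $NN$, and the previous gap also has $u<p_n$.

By periodicity, all blocks are of these three kinds. The block $NN_F$ violates \eqref{eq:in}, and therefore $NN_G$ cannot occur either. The block $n$ cannot be followed by the block $N$, as this gives $u<\frac8{15}w$. Hence the sequence is $(N1)^\infty$.

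\medskip\noindent\textbf{Case 2: $N=3$.}
No gap has both $w>\frac27$ and $u>\frac27$. Indeed, the next block would be $2$, $22$ or $1$, and the next gap would have the same property (for the block $1$, use $w'>\frac47$ and \eqref{eq:G}). So the digit $3$ would never occur.

It follows that the block $1$ has $u'<\frac27$, whence $u<\frac47$ at all gaps. It also follows from \eqref{eq:F} and \eqref{eq:22} that $1_F$ and $22_F$ do not occur, whence $u<\frac27$ at all $F$-gaps. The block $33_F$ does not occur, since \eqref{eq:in} would give $u'>\frac6{13}+\frac{16}{13}w>\frac8{13}$. The block $33_G$ has $w<u'<\frac27$. The block $3$ has $u<\phi_3(\frac47)=\frac9{56}$, so $w<\frac27$ by \eqref{eq:G}. The only other block which allows $w'<\frac27$ is $2$. Thus $w'<\frac27$ always implies $w<\frac27$, and there are two possibilities.

\emph{All gaps have $w<\frac27$.} The blocks are then $2$ and $3$, because $33_G$ cannot be the only block of even length. The block $2$ cannot be followed by $3$, since $w>\frac{17}{64}$ and $u<\frac17$ contradict \eqref{eq:G}. The sequence is $(31)^\infty$.

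\emph{All gaps have $w>\frac27>u$.} The blocks are then $2$, $32$ and $332$. The last two have $w'>\frac{99}{224}$, so by \eqref{eq:F} they are followed by $G$-gaps. Hence the only blocks are $2_G$ and $332_G$. The last inner cut of $332_G$ is
\[
\left(\tfrac{13}{56}-\tfrac1{128}(w-\tfrac27),\ \tfrac27-\tfrac18(\tfrac27-u')\right),
\]
so \eqref{eq:in} gives $\frac27-u'<\frac1{13}(w-\frac27)$. If this block is preceded by exactly $k$ blocks $2$ and followed by exactly $l$, then $\frac1{28}8^{-l}<\frac1{13}\cdot\frac3{14}8^{-k}$. So $l>k$ at every block $332$, contrary to periodicity.

\medskip\noindent\textbf{Case 3: $N=2$.}
The blocks are $1$, $2$ and $22$. Leaving aside $(21)^\infty$, the value $w$ (resp.\ $u$) at a gap lies in
\[
(\tfrac47,\tfrac23),\qquad(\tfrac27,\tfrac13),\qquad(\tfrac5{12},\tfrac37)
\]
according as the previous (resp.\ next) block is $1$, $2$ or $22$. In the middle case the value exceeds $\frac9{28}$ exactly when the block beyond that $2$ is $1$.

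Suppose a block $1$ is followed by a block $2$. Let $w$ refer to the gap before the pair and $u''$ to the gap after it. Then \eqref{eq:G} reads
\begin{equation}\label{eq:12}
\tfrac23-u''<\tfrac{29}{32}(\tfrac23-w).
\end{equation}
In particular $u''>\frac9{28}$, and $u''>\frac12$ if $w>\frac47$. We also have the following consequence.

\begin{itemize}
\item[$(*)$] Let a block $2$ be preceded by exactly $k\ge1$ blocks $1$ and followed by exactly $l$. Suppose that the block before those $k$ is $22$, or is a $2$ preceded by a $1$. Then $l\ge k-1$, and $l\ge k$ if the next block other than $1$ is $2$.
\end{itemize}
Indeed, the right side of \eqref{eq:12} is less than $\frac{29}{32}\cdot\frac{29}{84}4^{1-k}<\frac134^{1-k}$. The left side exceeds $\frac5{21}4^{-l}$, and it exceeds $\frac134^{-l}$ if the next block other than $1$ is $2$.

We claim that $22$ does not occur. Otherwise $22_G$ and $22_F$ alternate. By \eqref{eq:22}, $22_F$ is not preceded by a block $1$. By \eqref{eq:F}, a block $2_F$ preceded by $1$ has $u>\frac5{16}$, so it is followed by $1$. Hence there are only blocks $2$ between $22_G$ and the next $22_F$. So $22_G$ has $w<u'<\frac37$, and is not preceded by $1$ either.

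By \eqref{eq:22}, $22_F$ is followed by a block $1$. Apply $u''>\frac9{28}$ to the last block $1$ before $22_G$. We find that exactly one block $2$ separates them. So $22_G$ has $u'>w>\frac9{28}$, and is followed immediately by $22_F$. The latter then has $w>\frac5{12}$, and \eqref{eq:22} gives $u'>\frac7{12}=\phi_1(\frac13)$. As $22$ is never preceded by $1$, the block $22_F$ is followed by at least two blocks $1$. Repeated use of $(*)$ now shows that the next $22$ is preceded by $1$. This contradiction proves the claim.

So the blocks are $1$ and $2$. If two successive blocks $2$ are each preceded by $1$, then by $(*)$ and periodicity all runs of blocks $1$ have the same length, and no two blocks $2$ are adjacent. Otherwise the two inequalities after \eqref{eq:12} show that the sequence of blocks is $(1,2,2)^\infty$. This proves Proposition~\ref{prop:few}.\qed

\section{Small dimension traps contain a hexagon}\label{sec:hex}

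From now on $K$ is the closure of a convex dimension trap of area less than $0.118875$. Reflection in $y=x$ conjugates $B$ to $B^{-1}$. So by Proposition~\ref{prop:CHS} we may assume that we are in the setting of Section~\ref{sec:prelim}, with
\begin{equation}\label{eq:tau}
\tau<0.4755.
\end{equation}
The roles of $F$ and $G$ are symmetric.

\subsection{Loops}
A \emph{loop} is a non-periodic 0-1 sequence whose two tails follow the same periodic orbit, or a pair of sequences which connect two distinct periodic orbits in opposite directions. The cuts of these periodic orbits count as cuts of the loop. Testing holes against such sequences is the idea of \cite[Section~6]{CHS}.

\begin{lemma}\label{lem:loop}
Every loop has a cut which lies in the set of its own colour.
\end{lemma}

\begin{proof}
Otherwise the closure of the orbit of the loop is at a positive distance from $K$. For large $m$, all sequences whose factors of length $m$ occur in the loop then avoid $K$. They form a subshift of positive entropy, since one may choose freely and repeatedly between following the loop and staying on a periodic orbit.
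\end{proof}

For digit words $\alpha$ and $\beta$, we write $(\alpha|\beta)$ for $\ldots\alpha\alpha\,\beta\,\tilde\alpha\tilde\alpha\ldots$, where $\tilde\alpha$ is $\alpha$ reversed. Its \emph{colour} is that of the first digit of $\beta$, and may be chosen freely. A prime marks a point of the opposite colour. For example, the cuts of $(1|22)$ before its two $2$s are $(\frac23,\frac5{12})$ and $(\frac13,\frac13)'$.

Only finitely many cuts of a loop need to be inspected. Indeed, if we move along a tail in steps of an even period, then one coordinate of the cut is constant and the other converges monotonically.

\begin{lemma}\label{lem:height}
Both $F$ and $G$ have height less than $\frac23$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the heights, and suppose $f\ge\frac23$. Since $f+g\le2\tau$, the interval $I=(g,1-f)\subset(0,\frac13)$ has length greater than $0.049$.

Let $n\ge2$ and $y=1/(2^{n+1}-1)$. Take the loop $(n1\,|\,n+1)$ in colour $G$. Its $G$-cuts have $u\ge y$ and its $F$-cuts have $u\ge1-y$, so $y\notin I$. Similarly $(n1\,|\,n-1)$ shows that $2y\notin I$. Thus $I$ avoids $\frac27,\frac17,\frac2{15},\frac1{15},\frac2{31},\frac1{31}$, and so $I\subset[y,2y]$ with $y=\frac17$ or $y=\frac1{15}$.

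For this $y$, the only cuts of the first loop which are low enough are $G$-cuts $(1-y,u)$ with $u\ge y$. For the second loop they are $F$-cuts $(2y,u)$ with $u\ge1-2y$. Hence $(1-y,y)\in G$ and $(2y,1-2y)\in F$.

The loop $(1|22)$ in colour $F$ now gives a point of $F$ with $v\ge\frac5{12}$ and $u\ge1-v+\frac1{12}$. So $\tau\ge\frac{1-y}2+\frac{1-2y}{24}$. This exceeds $\frac12$ if $y=\frac1{15}$, and equals $\frac{11}{24}$ if $y=\frac17$. In the latter case take $(1|3)$ in colour $G$. It gives $(\frac23,\frac16)\in G$, or $(\frac16,\frac23)\in F$, or a point of $F$ with $v\ge\frac{13}{24}$ and $u\ge\frac23$. These raise the bound by at least $\frac1{42}$, $\frac1{28}$ and $\frac5{112}$ respectively, contradicting \eqref{eq:tau}.
\end{proof}

We may therefore ignore all cuts with $u\ge\frac23$. Table~\ref{tab:loops} lists the loops we need. Their points are named in order: a1 is $(\frac23,\frac13)$, b1 is $(\frac23,\frac5{12})$, b2 is $(\frac13,\frac13)$, and so on. Loop (j) is the pair $1^\infty\,\underline2\,2^\infty$ and $2^\infty\,\underline2\,1^\infty$, with the colour of the underlined digits.

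\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
&Loop&Points\\ \hline
(a)&$(1|2)$&$(\frac23,\frac13)$\\
(b)&$(1|22)$&$(\frac23,\frac5{12}),\ (\frac13,\frac13)'$\\
(c)&$(1|222)$&$(\frac23,\frac{19}{48}),\ (\frac13,\frac5{12})',\ (\frac5{12},\frac13)$\\
(d)&$(1|22122)$&$(\frac23,\frac{163}{384}),\ (\frac13,\frac{29}{96})',\ (\frac{19}{24},\frac5{12})',\ (\frac{29}{96},\frac13)$\\
(e)&$(1|2322)$&$(\frac23,\frac{173}{384}),\ (\frac13,\frac{19}{96})',\ (\frac5{24},\frac5{12})$\\
(h)&$(2|21)$&$(\frac25,\frac3{10}),\ (\frac45,\frac25),\ (\frac25,\frac25)'$\\
(i)&$(2|211)$&$(\frac25,\frac7{20}),\ (\frac35,\frac25)'$\\
(j)&see text&$(\frac23,\frac25),\ (\frac25,\frac13),\ (\frac25,\frac25)'$\\
(k)&$(3|212)$&$(\frac29,\frac29),\ (\frac79,\frac49),\ (\frac{11}{36},\frac29)'$\\
(m)&$(221|2)$&$(\frac{26}{33},\frac{10}{33}),\ (\frac{10}{33},\frac{19}{66}),\ (\frac{10}{33},\frac{10}{33})',\ (\frac{26}{33},\frac25)'$\\
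(n)&$(122|11)$&$(\frac{20}{33},\frac{14}{33})$; in either colour $(\frac{23}{66},\frac{10}{33}),\ (\frac{26}{33},\frac25)$\\
(p)&$(21|32122)$&$(\frac67,\frac{95}{448}),\ (\frac17,\frac{17}{56})',\ (\frac{43}{56},\frac37)',\ (\frac{69}{224},\frac27),\ (\frac{1413}{1792},\frac27)$\\
(q)&$(21|332)$&$(\frac67,\frac{25}{112}),\ (\frac17,\frac3{14})',\ (\frac{13}{56},\frac27),\ (\frac{349}{448},\frac27)$\\
(r)&$(21|322)$&$(\frac67,\frac{11}{56}),\ (\frac17,\frac37)',\ (\frac{13}{28},\frac27)$\\
(s)&$(21|33122)$&$(\frac67,\frac{207}{896}),\ (\frac17,\frac{17}{112})',\ (\frac{99}{112},\frac37)',\ (\frac{125}{448},\frac27),\ (\frac{2813}{3584},\frac27)$\\
(t)&$(21|33133)$&$(\frac67,\frac{1667}{7168}),\ (\frac17,\frac{125}{896})',\ (\frac{99}{112},\frac{13}{56})',\ (\frac{125}{896},\frac17)$\\
(u)&$(2221|2)$&$(.803,.299),\ (.3,.424)',\ (.426,.287)$\\
(v)&$(2221|1)$&$(.7,.393),\ (.8,.392),\ (.426,.299),\ (.3,.418)',\ (.325,.425)'$\\
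(w)&$(2221|22222)$&$(.8,.392),\ (.426,.299),\ (.3,.401)',\ (.394,.425)'$\\ \hline
\end{tabular}
\medskip
\caption{Loops and the points they force}\label{tab:loops}
\end{table}

\begin{lemma}\label{lem:table}
Take a loop from Table~\ref{tab:loops}, in either colour. For \textup{(h), (i), (j), (u), (v), (w)} assume that the set of the opposite colour contains \textup{b1}, and for \textup{(n)} that both sets do. Then one of the listed points lies in the set of its colour.
\end{lemma}

\begin{proof}
All cuts of (a) with $u<\frac23$ have the colour of the loop and lie at or directly above a1. So both sets contain a1. For each other loop, compute the cuts by $[a,t]=2^{-a}(2-t)$. Each cut with $u<\frac23$ is either listed, or its convex hull with a1 (with b1, where this is assumed) contains a listed point of the same colour. Now apply Lemma~\ref{lem:loop}.

For example, the cuts of (q) before the digits of $332$ are q1, q2 and q3, and the cut before the next $2$ is q4. The remaining ones have the colour of the loop. They are $(\frac67,u)$ with $u>\frac14$, which lie above q1, and $(v,\frac27)$ with $v>\frac{27}{32}$, which force q4. The decimals in (u), (v), (w) come from rounding, mostly of cuts near those of $(2221)^\infty$, namely $(\frac{102}{127},\frac{50}{127})$, $(\frac{38}{127},\frac{54}{127})'$ and $(\frac{54}{127},\frac{38}{127})$.
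\end{proof}

\subsection{The case analysis}

\begin{prop}\label{prop:hex}
Both $F$ and $G$ contain $(\frac13,\frac13)$ and $(\frac23,\frac13)$. That is, $K$ contains the hexagon with vertices $(\frac12,0)$, $(\frac7{12},\frac13)$, $(\frac7{12},\frac23)$, $(\frac12,1)$, $(\frac5{12},\frac23)$, $(\frac5{12},\frac13)$.
\end{prop}

\begin{table}[p]
\small
\begin{tabular}{rllll}
Row&In $F$&In $G$&Loop&Outcomes\\ \hline
1&b1 b2&a1&j$_G$&[2], [5], [10]\\
2&b1 b2&j1&h$_G$&[3], 4766, [10]\\
3&b1 b2&h1 j1&p$_G$&4767, 4997, 4930, 4836, [4]\\
4&b1 b2&h1 j1 p5&q$_F$&4827, 4981, 4842, 4769\\
5&b1 b2&a1 j2&q$_G$&[6], [7], 4795, [8]\\
6&b1 b2&a1 j2 q1&q$_F$&4819, 4935, 4834, 4760\\
7&b1 b2 q2&a1 j2&p$_G$&4845, 4908, 4960, 4788, 4853\\
8&b1 b2&a1 j2 q4&d$_F$&[9], 4767, 5069, 4784\\
9&b2 d1&a1 j2 q4&p$_G$&4775, 5050, 4966, 4803, 4760\\ \hline
10&b1 h3&a1&c$_G$&[12], [15], [11]\\
11&b1 h3&a1 c3&q$_G$&4800, 4809, 4875, 4774\\
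12&b1 h3&c1&w$_G$&4820, [13], 4774, [14]\\
13&b1 h3&c1 w2&p$_G$&4786, 5037, 4954, 4905, 4773\\
14&b1 w4&c1&u$_G$&4766, 4856, 4771\\
15&b1 c2&a1&u$_G$&[16], [19], [23]\\
16&b1 c2&a1 u1&v$_G$&4804, 4764, 4901, [17], [18]\\
17&b1 v4&a1 u1&e$_F$&4806, 4792, 4877\\
18&b1 v5&a1 u1&e$_F$&4773, 4763, 4893\\
19&b1 u2&a1&p$_G$&[20], [21], 4794, 4977, [22]\\
20&b1 u2&a1 p1&e$_F$&4772, 4757, 4836\\
21&b1 p2 u2&a1&r$_G$&4780, 4880, 4869\\
22&b1 u2&a1 p5&e$_F$&4780, 4766, 4845\\
23&b1 c2&a1 u3&p$_G$&4806, 4899, 4941, 4883, 4814\\ \hline
24&b1&b1&i&[25], [29]$^*$\\
25&b1 i1&b1&h$_G$&[26], [28], [10]\\
26&b1 i1&b1 h1&m$_G$&[27], 4828, [39], 4891\\
27&b1 i1&b1 h1 m1&p$_F$&4785, 5277, 4897, 4762, 4765\\
28&b1 i1&b1 h2&k$_F$&4805, 5027, 4854\\
29&b1 i2&b1 i2&h&[33]$^*$, [30], [10]\\
30&b1 i2&b1 h2 i2&h$_F$&[31], 4833, [10]\\
31&b1 h1 i2&b1 h2 i2&k$_F$&4805, 4961, [32]\\
32&b1 h1 i2&b1 h2 i2 k3&s$_F$&4826, 4852, 4961, 4937, 4766\\
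33&b1 h1 i2&b1 h1 i2&n&[34]$^*$, [36], 4758\\
34&b1 h1 n1&b1 h1 n1&m&[35]$^*$, [36], [36], 4815\\
35&b1 h1 m1 n1&b1 h1 m1 n1&t&4777$^*$, 4781, 4799, 4793\\
36&b1 i2 n2&b1 h1 i2&m$_G$&[37], 4803, [39], 4870\\
37&b1 i2 n2&b1 h1 i2 m1&m$_F$&4771, [38], 4911, 4870\\
38&b1 i2 m2&b1 h1 i2 m1&q$_F$&4828, 5011, 4889, 4769\\
39&b1 i2 m3&b1 h1&p$_G$&4775, 5047, 4950, 4863, 4755\\ \hline
\end{tabular}
\medskip
\caption{The cases in the proof of Proposition~\ref{prop:hex}}\label{tab:cases}
\end{table}

\begin{proof}
Both sets contain a1. Suppose that $G$, say, does not contain b2. By loop (b), $F$ contains b1, and either $F$ contains b2 or $G$ contains b1. These are rows 1 and 24 of Table~\ref{tab:cases}, which is read as follows.

Each row assumes that $F$ and $G$ contain the points shown. It applies Lemma~\ref{lem:table} to one loop, in the colour given by the subscript. There is one outcome for each point of that loop, in order, obtained by adding the point to the set of its colour.
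\begin{itemize}
\item An outcome $[k]$ means that the two convex hulls now satisfy the assumption of row $k$, possibly after interchanging $F$ and $G$.
\item Any other outcome is the integer part of $10^4$ times the total area of the two convex hulls, computed by applying \eqref{eq:area} to their vertices.
\item A loop with no subscript occurs in a symmetric row and is applied in both colours. If neither application gives an unstarred outcome, then both sets contain the remaining point. The starred outcome refers to this case.
\end{itemize}
For example, the last entry of row 39 comes from the polygon with vertices m3, i2, b1, of area $0.24696\ldots$, and the polygon with vertices h1, b1, p5, of area $0.22855\ldots$

Every reference is to a later row or to row 10, and rows 10--23 refer only to later rows among themselves. So every branch ends with a number. All these numbers are at least $4755$, contradicting \eqref{eq:tau}.
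\end{proof}

\section{Lower bound for the area}\label{sec:lower}

By Proposition~\ref{prop:hex}, each of $F$ and $G$ contains a trapezium of area $\frac29$. We now estimate what lies above its three upper sides. For $E\in\{F,G\}$, let $l_E$ be $2688$ times the area of $E\cap\{v\le\frac13,\ u\ge v\}$, and let $r_E$ be $2688$ times the area of $E\cap\{v\ge\frac23,\ u\ge1-v\}$. Put
\[
\Sigma=l_F+r_F+l_G+r_G,\qquad\lambda=|\tF|+|\tG|.
\]
Then
\begin{equation}\label{eq:sum}
\tau=\frac49+\frac\Sigma{2688}+\frac\lambda{36}.
\end{equation}

\subsection{The sloping sides}

\begin{lemma}\label{lem:sides}
Either $\Sigma\ge63$, or else, after interchanging $F$ and $G$ if necessary,
\[
r_F\ge29,\qquad r_G\ge8,\qquad(\tfrac{13}{56},\tfrac27)\in G,\qquad\Sigma\ge61.087.
\]
\end{lemma}

\begin{proof}
Say that a point has \emph{excess} $e$ if it lies at height $e/448$ above one of the sloping sides. If $E$ contains it, then $l_E\ge e$ or $r_E\ge e$, according to the side. The points q1, \dots, q4 have excesses $36,32,24,29$. The points s1, \dots, s5 have excesses $39.5$, $4$, $140$, $3$, $31.625$. The loop $(21|311)$ shows that each set contains
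\begin{equation}\label{eq:eight}
(\tfrac67,\tfrac9{56})\quad\text{or}\quad(\tfrac{41}{56},\tfrac27),
\end{equation}
so $r_F,r_G\ge8$.

\medskip\noindent\textbf{Case 1: $r_F,r_G<29$.}
Loop (q), in both colours, gives $l_F+l_G\ge32$. The two colourings of $(21|32)$ together form a loop. It forces one of $(\frac67,\frac3{14})$, $(\frac17,\frac27)$, $(\frac{43}{56},\frac27)$ into one of the sets. Their excesses are $32,64,24$, so $\Sigma\ge64$.

\medskip\noindent\textbf{Case 2: $r_F,r_G\ge29$.}
Apply loop (s) in both colours. We may assume that s3 does not occur. Each application raises one of the four terms of $\Sigma$ by at least $2.625$. These are different terms unless one set $E$ contains both s2 and s4, and then $l_E>5$. So $\Sigma\ge63$.

\medskip\noindent\textbf{Case 3: $r_F\ge29>r_G$.}
Apply loop (q) in colour $G$. Either $l_F\ge32$, and then $\Sigma\ge69$, or $G$ contains q3 $=(\frac{13}{56},\frac27)$. In the latter case $\Sigma\ge29+8+24=61$. Now take the loop $(2111|2122122)$ in colour $G$. Its cuts with $u<\frac23$ are
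\[
(\tfrac{22}{31},\tfrac{2405}{7936}),\quad(\tfrac9{31},\tfrac{75}{248})',\quad(\tfrac{195}{248},\tfrac{13}{31})',\quad(\tfrac{301}{992},\tfrac{10}{31}),
\]
and $G$-cuts with $v>\frac23$ and excess greater than $8.7$. The first point, together with either point of \eqref{eq:eight}, gives $r_G\ge8.087$. The second gives $l_F>5$, and the third gives $r_F>90$. The fourth, together with q3, gives $l_G>24.4$.
\end{proof}

\subsection{The top side}
If $\lambda<0.3$, then $\tF$ and $\tG$ have height less than $0.6$. In this case Lemma~\ref{lem:loop} holds for $\tF$, $\tG$ and loops in the renormalized digits. Indeed, the cuts discarded in Subsection~\ref{ssec:ren} have either $u\ge\frac23$, or $\frac13\le v\le\frac23$ and $u\ge\frac12$, so they lie outside $F$ and $G$. We may also ignore the cuts before a renormalized digit $1$, since they have $U>\frac34$. All loops in the rest of this section are in the renormalized digits.

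\begin{lemma}\label{lem:top}
Either $\lambda>0.29782$, or both $\tF$ and $\tG$ contain
\[
(\tfrac{13}{17},\tfrac4{17}),\qquad(\tfrac45,\tfrac{19}{80}),\qquad(\tfrac{16}{17},\tfrac4{17}).
\]
In the latter case each has area at least $0.1386029$.
\end{lemma}

\begin{proof}
Suppose $\lambda\le0.29782$. By $(1|2)$, both sets contain $(\frac45,\frac15)$. The loop $(1|22)$ forces $(\frac45,\frac{19}{80})$ or $(\frac15,\frac15)'$. If both sets contained $(\frac15,\frac15)$, then $\lambda\ge0.32$.

Suppose that exactly one of them does, say $\tF$. Then $(\frac45,\frac{19}{80})\in\tF$. The loop $(1|222)$ in colour $G$ forces $(\frac{19}{80},\frac15)$, $(\frac45,\frac{301}{1280})$ or $(\frac15,\frac{19}{80})'$. The first point gives $\lambda>0.33$. With the second, apply $(2|21)$ in colour $G$. It forces one of
\begin{equation}\label{eq:h}
(\tfrac4{17},\tfrac{13}{68}),\qquad(\tfrac{16}{17},\tfrac4{17}),\qquad(\tfrac4{17},\tfrac4{17})',
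\end{equation}
and these give $\lambda>0.341$, $0.309$ and $0.302$ respectively. So $(\frac15,\frac{19}{80})\in\tF$, and $\lambda\ge0.19+0.1$.

Each of the following four loops has just one cut which raises this last bound by less than $0.01$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcl}
\text{loop}&\text{colour}&\text{cut}\\ \hline
(21|222)&G&(\frac4{21},\frac5{21})\in\tF\\
(21|332)&F&(\frac{20}{21},\frac{331}{5376})\in\tF\\
(21|232)&F&(\frac4{21},\frac5{84})\in\tG\\
(21|32122)&G&(\frac{20}{21},\frac{5119}{86016})\in\tG
\end{array}
\]
All four points are therefore forced. By \eqref{eq:area}, $|\tF|>0.191871$ and $|\tG|>0.105951$, a contradiction.

So neither set contains $(\frac15,\frac15)$, and both contain $(\frac45,\frac{19}{80})$. The third point of \eqref{eq:h} is then excluded. The first gives its set area greater than $0.167$, and the second greater than $0.135$. Since $0.167+0.135>\lambda$, both sets contain the second and neither contains the first. Finally, $(2|211)$ forces $(\frac4{17},\frac{55}{272})$ or $(\frac{13}{17},\frac4{17})'$. The former lies above $(\frac4{17},\frac{13}{68})$, so both sets contain the latter.
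\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We must show that $\tau>0.47544$. By Lemma~\ref{lem:top} we always have $\lambda>0.277$. If $\Sigma\ge63$, then \eqref{eq:sum} gives $\tau>0.4755$. So assume the second alternative of Lemma~\ref{lem:sides}. If $\lambda>0.29782$, then \eqref{eq:sum} gives $\tau>0.475442$. So assume also that $\lambda\le0.29782$, and hence the second alternative of Lemma~\ref{lem:top}.

In the original coordinates, $(\frac{16}{17},\frac4{17})$ is the point $(\frac6{17},\frac6{17})$. The segment joining it to $(\frac{13}{56},\frac27)$ lies in $G$ and passes through $(\frac13,\frac13+\frac1{115})$. To the left of $v=\frac13$ this adds a triangle of area $\frac{17}{38640}$ to the one which gave $l_G\ge24$. Hence
\[
\tau\ge\frac49+\frac{61}{2688}+\frac{17}{38640}+\frac\lambda{36},
\]
and it suffices to prove that $\lambda\ge0.28308$. The same segment shows that $(1,\frac{12}{115})\in\tG$. The points found so far thus give $\lambda>0.280274$.

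Apply $(3|12)$ in both colours. Its relevant cuts are $(\frac{64}{65},\frac{16}{65})'$, $(\frac{49}{260},\frac4{65})$, and cuts with $V\le\frac1{16}$ and $U\ge\frac3{64}$. Each of them except $(\frac{49}{260},\frac4{65})$ adds more than $0.003$, which is enough. So we may assume that both sets contain $(\frac{49}{260},\frac4{65})$, and then $\lambda>0.282989$.

Lastly, apply $(1|22122)$ in both colours. Its relevant cuts are
\[
(\tfrac45,\tfrac{19501}{81920}),\quad(\tfrac15,\tfrac{979}{5120})',\quad(\tfrac{301}{320},\tfrac{19}{80})',\quad(\tfrac{979}{5120},\tfrac15).
\]
Each of the last three adds more than $0.00015$. If none of them occurs, then both sets contain the first, which adds more than $0.000096$ in total. In every case $\lambda>0.28308$.
\end{proof}

\section{Final remarks and open problems}

By \cite[Table~6.1]{CHS} and Proposition~\ref{prop:CHS}, a convex dimension trap which is symmetric about the centre of the square has area at least $0.11891$. This exceeds our upper bound for $\delta$. So, in contrast with the doubling map, the infimum cannot even be approached by centrally symmetric holes.

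We leave the following questions open.
\begin{enumerate}
\item Is there a closed form for $\delta$? Our argument renormalizes once. To get further digits in the same way, one would have to study the sequences near the renormalized cycle $2^\infty$.
\item Is the infimum attained? If so, does an optimal trap have finitely many vertices?
\item Is there a short proof of Proposition~\ref{prop:CHS}, at least for areas below $0.119$, which does not use a computer?
\end{enumerate}

\end{document}
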